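# A central limit theorem for the average distance in sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the average distance in the supercritical Erdős–Rényi graph $G(n,m/n)$ is asymptotically normal, with explicit centring and variance. Its fluctuations have order $n^{-1/2}\log n$. A single Gaussian variable drives the fluctuations of the whole distance histogram. We also find the second-order term in the law of the distance between two given vertices. The error of the branching process approximation has exact order $n^{-1}\log^2 n$, which disproves the prediction of Barbour and Reinert that $n^{-1/2}\log n$ is optimal. All results extend to directed Bernoulli graphs.

## 1. Introduction

Fix $m>1$ and $\gamma\in[0,1]$, and put $p=m/n$. Let $G$ be the following random digraph on $[n]$. Independently, each unordered pair carries both arcs with probability $\gamma p$, carries each single arc alone with probability $(1-\gamma)p$, and is otherwise empty. **The case $\gamma=1$ is $G(n,m/n)$.** In general this is the directed Bernoulli graph of [4], with $m=m_0$ and $\gamma=2\theta/(1+\theta)$ in the notation there.

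Let $d(u,v)$ be the length of a shortest path from $u$ to $v$. Let $F(k)$ be the fraction of ordered pairs $u\ne v$ with $d(u,v)\le k$. The *average distance* $\bar D$ is the mean of $d(u,v)$ over the pairs $u\neq v$ for which it is finite, and is $0$ if there are none.

Let $Z_j$ be a Poisson$(m)$ Galton–Watson process with $Z_0=1$. Put $W=\lim m^{-j}Z_j$ and $\zeta=P(W>0)$, and let $W'$ be an independent copy of $W$. Write
$$L=\log_m n,\qquad t_k=\frac{m^{k+1}}{(m-1)n},\qquad \Phi(t)=1-Ee^{-tWW'},\qquad \mathsf Dg(t)=tg'(t).$$

### Previous results

The average distance is the characteristic path length of Watts and Strogatz [12], a standard summary statistic of a network. Its first-order behaviour is classical; see Chung and Lu [5].

Finer results concern a single pair of vertices, with the randomness of the graph averaged out. Van den Esker, van der Hofstad and Hooghiemstra [7], extending work on the configuration model [8], proved that $P(d(1,2)\le k)=\Phi(t_k)+o(1)$. Barbour and Reinert [3] described the distances from one source.

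The best error bound known to me is that of Barbour and Reinert [4, Theorem 1.1]. It is $O(n^{-1/2}\log n)$ for $k=L+O(1)$, and they argue that this order should be optimal [4, Remark 2.5]. None of these results determines the order of the fluctuations of $\bar D$, and I know of no earlier limit law for it at constant mean degree.

### New results

Define
$$\sigma^2=\frac1{m-1}+\frac{\gamma}{m-\gamma},$$
so that $\sigma^2=2/(m-1)$ for $G(n,m/n)$. Define also
$$\alpha(L)=\zeta^{-2}\sum_{k\in\mathbb Z}(k-L)\big(\Phi(t_k)-\Phi(t_{k-1})\big),\qquad \beta(L)=\zeta^{-2}\sum_{k\in\mathbb Z}\mathsf D\Phi(t_k).$$
Since $t_k=m^{k+1-L}/(m-1)$, these are continuous functions of $L$ with period $1$. The function $\beta$ is positive and has mean $1/\log m$.

**Theorem 1 (average distance).** As $n\to\infty$,
$$\frac{\sqrt n}{\beta(L)\,L}\,\big(\bar D-L-\alpha(L)\big)\ \Longrightarrow\ N(0,\sigma^2),$$
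and the first two moments converge. In particular, $\operatorname{Var}\bar D\sim\sigma^2\beta(L)^2L^2/n$.

**Theorem 2 (distance histogram).** There are centred statistics $\xi_n=\xi_n(G)$, with $\xi_n\Rightarrow N(0,\sigma^2)$ and $E\xi_n^2\to\sigma^2$, such that the remainder in
$$F(k)=\Phi(t_k)+\frac{L}{\sqrt n}\,\mathsf D\Phi(t_k)\,\xi_n+\mathcal R(k)$$
satisfies, for every fixed $r\ge0$,
$$\sum_{k\ge1}(1+|k-L|)^r\,\|\mathcal R(k)-\mathcal R(k-1)\|_2=o(L/\sqrt n).$$

Thus the histogram behaves as if the growth rate $m$ were replaced by $m(1+\xi_n/\sqrt n)$.

**Theorem 3 (one pair).** Uniformly in $k\ge0$,
$$P(d(1,2)\le k)=\Phi(t_k)+\frac{L^2}{2(m-1)n}\,\mathsf D^2\Phi(t_k)+o\Big(\frac{L^2}{n}\Big).$$
Consequently $\sup_k|P(d(1,2)\le k)-\Phi(t_k)|\asymp n^{-1}\log^2n$, and
$$E[d(1,2)\mid d(1,2)<\infty]=L+\alpha(L)+O(L^3/n).$$

So $n^{-1/2}\log n$ is the true error for a single graph, whereas the error after averaging is its square. The last formula answers, for Bernoulli graphs, the question on the expected distance raised for the configuration model in [8, §1.2]. We do not treat the joint law of $d(1,2)$ and $d(2,1)$, which is also studied in [4].

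### Method

Theorem 3 is proved by Lindeberg replacement along the exploration from one vertex. It supplies the centring in the other theorems.

For Theorem 2 we determine, in mean square, how much one additional arc changes $F(k)$. The change is asymptotically proportional to the change in the number of paths of a large length $R$. The Efron–Stein inequality then reduces the problem to that path count. Aldous and Bhamidi [1] found a related limit for edge flows in the randomly weighted complete graph.

Throughout, $n$ is large. Positive constants $c,C$ may depend on $m$ and on other fixed parameters. We write $o_2(x)$ for a random variable whose norm $\|\cdot\|_2$ is $o(x)$.

## 2. Preliminaries

For $\mu>1$ let $f_\mu(x)=1-e^{-\mu x}$ and $\psi_\mu(z)=1-Ee^{-zW_\mu}$, where $W_\mu$ is the martingale limit for offspring mean $\mu$. We omit the subscript when $\mu=m$. Then $\Phi(t)=E\psi(tW)$ and
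$$\psi_\mu(\mu z)=f_\mu(\psi_\mu(z)),\qquad \psi_\mu(z)=z+O(z^2).\tag{1}$$
By Koenigs' linearisation theorem with parameters [9, §8], the solution of (1) is entire in $z$ and jointly holomorphic for $|\mu|>1$.

We use the standard facts that $W$ has all moments, $EW=1$, $\operatorname{Var}W=1/(m-1)$, $f(\zeta)=\zeta$ and $f'(\zeta)=m(1-\zeta)<1$.

**Lemma 4.** Let $\Theta(\mu,y)=\mu(1-\psi_\mu(e^y))$. For fixed $a,b\ge0$, uniformly for $\mu$ near $m$ and $y\in\mathbb R$,
$$\partial_\mu^a\Theta=O(1),\qquad \partial_\mu^a\partial_y^{b+1}\Theta=O(e^{-c|y|}).$$
Moreover $\zeta^2-\Phi(t)=O(t^{-c})$, and $|\mathsf D\Phi(t)|+|\mathsf D^2\Phi(t)|=O(\min(t,t^{-c}))$.

*Proof.* On any half-line $y\le y_0$ the bounds hold because $\Theta$ is analytic in $(\mu,e^y)$.

The attracting fixed point $\zeta_\mu$ of $f_\mu$ is holomorphic near $\mu=m$. If $y_0$ is large, then
$$f_\mu^{\circ j}(\psi_\mu(e^v))-\zeta_\mu=O(e^{-cj})$$
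on a fixed complex neighbourhood of $\{m\}\times[y_0,y_0+2\log m]$. Cauchy's estimates give the same bound for derivatives. Substituting $v=y-j\log\mu$ turns the left side into $\psi_\mu(e^y)-\zeta_\mu$, and the chain rule costs only powers of $j$. This proves the bounds on $\Theta$.

In particular $P(0<W\le1/z)\le e(\zeta-\psi(z))\le Cz^{-c}$. Hence
$$\zeta^2-\Phi(t)\le P(0<W\le t^{-1/2})+\zeta-\psi(t^{1/2})\le Ct^{-c/2}.$$
The last claim follows from $(x+x^2)e^{-x}\le C\min(x,e^{-x/2})$. ∎

Let $N_a^+(u)$ and $N_a^-(u)$ be the sizes of the out-ball and in-ball of radius $a$ around $u$. Sphere sizes are dominated by a Galton–Watson process $\tilde Z$ with $\mathrm{Bin}(n,p)$ offspring. The Marcinkiewicz–Zygmund inequality gives $\|\tilde Z_{a+1}-m\tilde Z_a\|_r\le C_r\|\tilde Z_a\|_r^{1/2}$ for $r\ge2$. Therefore
$$\|N_a^\pm(u)\|_r\le C_rm^a.\tag{2}$$

### The exploration

Put $N_j=N_j^+(1)$, $N_{-1}=0$, $I_j=N_j-N_{j-1}$, $S_j=n-N_j$ and $\lambda=-\log(1-p)$. For every $\gamma$, the pair $(S_j,I_j)$ is the Reed–Frost chain: given the past,
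$$I_{j+1}\sim\mathrm{Bin}(S_j,1-e^{-\lambda I_j}).$$
Following Sellke [11], realise it as $N_{j+1}=1+X(N_j)$. Here $X(x)$ counts how many of $n-1$ independent standard exponential variables are at most $\lambda x$. By the Dvoretzky–Kiefer–Wolfowitz inequality, the event
$$\mathcal U=\Big\{\sup_{0\le x\le n}|1+X(x)-nf(x/n)|\le n^{2/3}\Big\}$$
fails with probability $O(e^{-n^{1/3}})$.

Fix a small $\delta>0$ and put $c_0=(m-1)/3$. Let $\Omega$ be the largest integer $x\le\delta n$ with $X(x)<(1+c_0)x$, or $0$ if there is none. Chernoff's bound gives $P(\Omega\ge x)\le Ce^{-cx}$.

Call $j$ a *growth step* if $I_j\ge1$ and $N_j\le\delta n$. At most $\Omega+1$ growth steps have $N_{j-1}\le\Omega$, and for these $N_j/I_j\le\Omega+1$. At all other growth steps,
$$N_j\ge(1+c_0)N_{j-1},\qquad I_j\ge cN_j.\tag{3}$$
So there are at most $\Omega+CL$ growth steps, and
$$E\sum_{\text{growth steps}}N_j/I_j=O(L),\qquad E\sum_{\text{growth steps}}I_j^{-1/2}=O(1).\tag{4}$$

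**Lemma 5.** For every $B$ there is $A$ such that, with probability $1-O(n^{-B})$, all finite distances in $G$ are at most $AL$.

*Proof.* With probability $1-O(n^{-B-1})$, the event $\mathcal U$ holds and there are $O(L)$ growth steps. After these steps, either the chain has stopped or $N_j>\delta n$. In the latter case $\lambda S_j\le1-c$ after boundedly many further steps, because $f^{\circ j}(\delta)\to\zeta$.

From the first time that $\lambda S_j\le 1-c$, the conditional mean of $I_{j+1}$ is at most $(1-c)I_j$. The chain therefore stops within $O(L)$ more steps, with probability $1-O(n^{-B-1})$. Take a union bound over the source. ∎

From now on $A$ is a sufficiently large constant.

## 3. Proof of Theorem 3

By Lemmas 4 and 5 we may assume $k\le AL$.

### 3.1 The deterministic epidemic

Define $U_0(\mu,s)=\mu$ and
$$U_{i+1}(\mu,s)=U_i\big(\mu e^{-s},\,\mu(1-e^{-s})\big).\tag{5}$$
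Equivalently, $U_i=\mu e^{-u_i}$, where $u_0=0$ and $u_{i+1}=s+\mu(1-e^{-u_i})$. Hence
$$U_i(\mu,s)=\mu\,Ee^{-sT},\tag{6}$$
where $T$ is the total size of generations $0,\dots,i-1$ of a Poisson$(\mu)$ Galton–Watson tree. We need derivative bounds in two regions.

**Near $(m,0)$.** Introduce coordinates $(\nu,z)$ by
$$\mu=\nu(1-\psi_\nu(z)),\qquad s=\nu(\psi_\nu(z)-\psi_\nu(z/\nu)).$$
By (1), the map in (5) becomes $(\nu,z)\mapsto(\nu,\nu z)$. The change of coordinates has Jacobian $m-1$ at $(m,0)$. Its local inverse has the form $\nu=\mu+O(s)$, $z=se^{h(\mu,s)}$, with $\nu,h$ analytic and $e^{h(\mu,0)}=1/(\mu-1)$. So on a small rectangle $\mathcal Q=\{|\mu-m|\le\delta_0,\ 0\le s\le\delta_0\}$,
$$U_i(\mu,s)=\Theta(\nu,y),\qquad y=i\log\nu+\log s+h(\mu,s),\tag{7}$$
where $\Theta(\nu,-\infty)=\nu$.

Let $\mathsf D$ act on $U_i$ as $s\partial_s$, and put $\ell(s)=\log(e/s)$. Derivatives of $y$ in $\mu$ alone are $O(1+i)$. Derivatives of $y$ involving $\mathsf D$ are $O(1+is)$. Also $i\le C(\ell(s)+|y|)$. The exponential decay in Lemma 4 absorbs powers of $|y|$, so on $\mathcal Q$,
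$$|\partial_\mu^a\mathsf D^bU_i|\le C_{a,b}\min(\ell(s),1+i)^a.\tag{8}$$

Suppose that $i=O(L)$ and $|\mu-m|+s=O(L^{-2})$. Then every term of $\partial_\mu\mathsf DU_i$ is bounded except $\Theta_{yy}\,\partial_\mu y\,\mathsf Dy$. Moreover $\partial_\mu y=i/m+O(1)$, $\mathsf Dy=1+O(1/L)$ and $y=\log(m^is/(m-1))+O(1/L)$. Thus
$$\partial_\mu\mathsf DU_i=-i\,\mathsf D^2\psi\Big(\frac{m^is}{m-1}\Big)+O(1).\tag{9}$$

**Away from $(m,0)$.** The map in (5) preserves $\mu e^{-\mu-s}$. Consider the compact set
$$\mathcal K=\{(\mu,s):\ s\ge0,\ 0<\mu\le m(1-\delta/2),\ \mu e^{-\mu-s}=me^{-m}\}.$$
At each point of $\mathcal K$, either $s>0$ or $\mu<1$. By concavity, $u_i$ then converges to an attracting fixed point of $u\mapsto s+\mu(1-e^{-u})$. A small disc around this fixed point is mapped into itself for all nearby complex parameters. So the $U_i$ are uniformly bounded on a complex neighbourhood of $\mathcal K$. Their first two derivatives are therefore bounded near $\mathcal K$, uniformly in $i$.

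### 3.2 One replacement step

Let $\mathsf W(I)$ denote a sum of $I$ independent copies of $W$. Set
$$V_i(S,I)=EU_i(\lambda S,\lambda\mathsf W(I)),\qquad \mathcal D_i(S,I)=EV_i(S-I',I')-V_{i+1}(S,I),$$
where $I'\sim\mathrm{Bin}(S,1-e^{-\lambda I})$. Note that $\mathcal D_i$ is bounded and $\mathcal D_i(S,0)=0$.

We have $EV_0(S_k,I_k)=\lambda ES_k=mP(d(1,2)>k)+O(1/n)$. Next apply (7) at $(\lambda(n-1),\lambda W)$. When $0<\lambda W\le\delta_0$, it gives $\nu=m+O((1+W)/n)$ and $y=\log(t_kW)+O(L(1+W)/n)$. Hence
$$V_k(n-1,1)=m(1-\Phi(t_k))+O(L/n).$$
Telescoping yields
$$mP(d(1,2)>k)=m(1-\Phi(t_k))+\sum_{j<k}E\,\mathcal D_{k-j-1}(S_j,I_j)+O(L/n).\tag{10}$$

Fix $(S,I)$ and write
$$w=\mathsf W(I),\quad \Gamma(x)=S(1-e^{-\lambda x}),\quad \bar I=\Gamma(I),\quad g(a,b)=U_i(\lambda(S-a),\lambda b).$$
By (5),
$$\mathcal D_i(S,I)=Eg(I',\mathsf W(I'))-Eg(\Gamma(w),\Gamma(w)).\tag{11}$$
Each of $I'$, $\mathsf W(I')$ and $\Gamma(w)$ differs from $\bar I$ by $O(\sqrt I)$ in every norm $\|\cdot\|_r$ with $r<\infty$. The first two have mean $\bar I$. The third has mean $\bar I+O(I/n)$, since $|\Gamma''|\le C/n$.

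Suppose that $\mathcal U$ holds and $N_j>\delta n$. Then $S_j/n=e^{-mN_{j-1}/n}+o(1)$. So for $(S,I)=(S_j,I_j)$, the point $(\lambda(S-\bar I),\lambda\bar I)$ is within $o(1)$ of $\mathcal K$. Taylor's formula in (11) gives $\mathcal D_i=O(1/n)$. These steps contribute $O(L/n)$ to (10), and only the growth steps remain.

**Lemma 6.** If $i\le AL$ and $1\le I\le N:=n-S\le\delta n$, then
$$\mathcal D_i(S,I)=\frac{\lambda}{m-1}J_i(S,I)+O\Big(\frac{N}{nI}+\frac{L}{n\sqrt I}\Big),$$
where $J_i(S,I)=(\partial_\mu\mathsf DU_i)(\lambda(S-\bar I),\lambda\bar I)$.

*Proof.* Take $\delta$ so small that this point lies within $\delta_0/2$ of $(m,0)$, and that $\rho:=\bar I/(mI)=1+O(N/n)$ lies in $[1/2,2]$. Write
$$g(a,b)=g(\bar I,b)+(a-\bar I)g_a+(a-\bar I)(b-\bar I)g_{ab}+\mathrm{Rem},$$
with the derivatives taken at $(\bar I,\bar I)$. We insert each term into (11).

*The remainder.* If $(\lambda(S-a),\lambda b)\in\mathcal Q$, then (8) gives
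$$|\mathrm{Rem}|\le \frac{CL}{n}\,\frac{|a-\bar I|(b-\bar I)^2}{I^2}+\frac{C(a-\bar I)^2}{n^2}\Big(\ell(I/n)^2+L^2\mathbf 1_{\{b<\bar I/2\}}\Big).$$
To see this, expand first in $a$. Then expand $g_a(\bar I,b)$ in $b$ if $b\ge\bar I/2$, and bound the terms separately otherwise.

For both random pairs in (11), the probability of leaving $\mathcal Q$ is smaller than any power of $n$, so that event is negligible. Use $\mathbf 1_{\{b<\bar I/2\}}\le4(b-\bar I)^2/\bar I^2$ and $x\ell(x)^2\le C$. This gives $E|\mathrm{Rem}|=O(L/(n\sqrt I)+1/n)$.

*The linear term* contributes $O(I\ell(I/n)/n^2)=O(1/n)$.

*The mixed term.* We have $g_{ab}=-\lambda J_i/\bar I$, and
$$E(I'-\bar I)(\mathsf W(I')-\bar I)=mI\big(1+O(N/n)\big),$$
$$E(\Gamma(w)-\bar I)^2=\frac{m^2I}{m-1}\big(1+O(N/n)\big).$$
The contribution is therefore $\lambda J_i/(m-1)+O(N\ell(I/n)/n^2)$. The error here is $O(N/(nI))$.

*The term $g(\bar I,b)$.* By (6), it suffices to show that, uniformly in $\theta\ge0$,
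$$Ee^{-\theta\mathsf W(I')}-Ee^{-\theta\Gamma(w)}=O(N/(nI)).\tag{12}$$
We make three comparisons. First,
$$Ee^{-\theta\mathsf W(I')}=(1-\bar I\psi(\theta)/S)^S=e^{-mI\rho\psi(\theta)}+O(1/n).$$

Second, (1) gives $Ee^{-\theta\bar Iw/I}=e^{-mI\psi(\rho\theta)}$. Put $\vartheta=\min(\theta,1)$. Differentiation in $\rho$ shows that $|\psi(\rho\theta)-\rho\psi(\theta)|\le C|\rho-1|\vartheta^2$. Both $\psi(\rho\theta)$ and $\rho\psi(\theta)$ are at least $c\vartheta$. Hence
$$|e^{-mI\rho\psi(\theta)}-Ee^{-\theta\bar Iw/I}|\le C|\rho-1|\,I\vartheta^2e^{-cI\vartheta}\le CN/(nI).$$

Third, $\Gamma(w)=(\bar Iw/I)e^{\chi(w)-\chi(I)}$, where $\chi$ is the log-Laplace transform of the uniform law on $[0,\lambda]$. Thus $|\chi'|\le\lambda$ and $|\chi''|\le\lambda^2$. With $\eta(x)=xe^{-x}$,
$$e^{-\theta\Gamma(w)}-e^{-\theta\bar Iw/I}=-\eta(\theta\bar Iw/I)\,\chi'(I)(w-I)+O(\lambda^2(w-I)^2).$$
Now $E(w-I)=0$, and $|\eta(xr)-\eta(x)|\le C|r-1|$ for all $x,r\ge0$. So the right side has expectation $O(1/n)$. This proves (12). ∎

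### 3.3 Summation

Let $J^{(j)}=J_{k-j-1}(S_j,I_j)$ at growth steps, and $J^{(j)}=0$ otherwise. By (4), (10) and Lemma 6,
$$P(d(1,2)\le k)=\Phi(t_k)-\frac{\lambda}{m(m-1)}\sum_{j<k}EJ^{(j)}+O(L/n).\tag{13}$$
By (8), $|J^{(j)}|\le C\min(L,\ell(I_j/n))$. Fix $0<\varepsilon<1/3$. The terms with $j<\varepsilon L$ sum to $O(\varepsilon L^2)$.

For $\varepsilon L\le j\le(1-\varepsilon)L$ we use [4, Lemma 2.3]. It couples the processes $(I_j)$ and $(Z_j)$ so that $E|I_j-Z_j|\le Cm^{2j}/n$ for all $j$. In particular, they agree at time $\lfloor\varepsilon L\rfloor$ with probability $1-o(1)$. So, with probability $1-o(1)$ uniformly in this range,

- either $W=0$ and $I_j=0$, or $W>0$ and $m^{-j}I_j=(1+o(1))W$;
- $N_j\le n^{1-\varepsilon/2}$.

On this event, (9) gives $J^{(j)}=-(k-j)\mathsf D^2\psi(t_kW)+o(L)$. Therefore
$$EJ^{(j)}=-(k-j)\mathsf D^2\Phi(t_k)+o(L).$$

Finally, with probability $1-o(1)$, at time $\lfloor(1-\varepsilon)L\rfloor$ either $I_j=0$ or $I_j\ge n^{1-2\varepsilon}>\Omega$. By (3), all later growth steps then have $I_j\ge cn^{1-2\varepsilon}$. So $E|J^{(j)}|\le C\varepsilon L+o(L)$ for $j>(1-\varepsilon)L$.

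Letting $\varepsilon\downarrow0$, we obtain
$$\sum_{j<k}EJ^{(j)}=-\mathsf D^2\Phi(t_k)\sum_{j<\min(k,L)}(k-j)+o(L^2)=-\tfrac12L^2\,\mathsf D^2\Phi(t_k)+o(L^2).$$
The last step uses that $|k-L|\,|\mathsf D^2\Phi(t_k)|$ is bounded, by Lemma 4. With (13), this proves the expansion.

Since $\mathsf D^2\Phi(t)\sim t$ as $t\downarrow0$, this function is bounded away from zero on some interval $[t_*,mt_*]$. That interval contains some $t_k$, which gives the exact order of the error. The formula for the conditional mean follows by summation by parts over $k\le AL$, using Lemmas 4 and 5 for the tails. ∎

## 4. Several distances at once

A *path* is a sequence of distinct vertices. It is *present* if all its arcs are. The *overlap* of two paths $\pi,\pi'$ is the graph of their common vertices and common undirected edges. If it has $s$ edges and $\kappa$ components, then it has $s+\kappa$ vertices.

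The *pattern* of $(\pi,\pi')$ records which positions carry the same vertex. For paths of given lengths $O(L)$, each component can be specified in at most $CL^3$ ways.

Fix $\pi$, the length $l'$ of $\pi'$, the pattern, and $h$ of the vertices of $\pi'$ outside $\pi$. Counting the remaining vertices and the new edges gives
$$\sum_{\pi'}P(\pi'\text{ present}\mid\pi\text{ present})\le n^{l'+1-s-\kappa-h}p^{l'-s}=m^{l'-s}n^{1-\kappa-h}.\tag{14}$$

**Lemma 7.** Fix $K$, finitely many distinct vertices $u_i,v_j$, and a set $\mathcal J$ of index pairs. Uniformly over integers $k_{ij}$ with $|k_{ij}-L|\le K$,
$$P\big(d(u_i,v_j)>k_{ij}\text{ for all }(i,j)\in\mathcal J\big)=E\exp\Big(-\sum_{\mathcal J}t_{k_{ij}}W_iW_j'\Big)+o(1),$$
where the $W_i,W_j'$ are independent copies of $W$.

*Proof.* Fix $R$. Reveal the layers of the out-balls of radius $R$ around the $u_i$, and of the in-balls of radius $R$ around the $v_j$. With probability $1-o(1)$ these balls are disjoint. The sizes of their outer layers $A_i,B_j$ converge jointly to independent copies of $Z_R$.

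Let $X$ count the present paths from $A_i$ to $B_j$, for $(i,j)\in\mathcal J$, that have length at most $k_{ij}-2R$ and whose inner vertices avoid all the balls. The event in the lemma equals $\{X=0\}$, unless a path of length at most $L+K$ from some $u_i$ to some $v_j$ meets a third ball. A first moment bound gives this exception probability $O_R(L/n)$.

The paths counted by $X$ use only unrevealed pairs. So the conditional mean of $X$ is
$$\Lambda=(1+o(1))\sum_{\mathcal J}t_{k_{ij}}m^{-2R}|A_i||B_j|.$$
The Chen–Stein bound [2, Theorem 1] gives, conditionally, $|P(X=0)-e^{-\Lambda}|\le b_1+b_2$. Here $b_1$ sums $P(\pi\text{ present})P(\pi'\text{ present})$ over paths sharing an edge, and $b_2$ sums $P(\pi,\pi'\text{ present})$ over distinct such paths.

Apply (14), with $h$ the number of endpoints of $\pi'$ not on $\pi$. For distinct paths sharing an edge, $\kappa+h\ge2$. The terms with $\kappa+h\ge3$ tend to zero in probability. If $\kappa+h=2$, the overlap is an initial segment, a final segment, or both, so there are $O(s)$ patterns. These terms sum to at most
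$$C\Lambda m^{-2R}\Big(\sum_i|A_i|+\sum_j|B_j|\Big),$$
which is $O(m^{-R})$ in probability. The same estimate with an extra factor $p$, together with the diagonal contribution of at most $p\Lambda$, shows that $b_1\to0$. Let $n\to\infty$ and then $R\to\infty$. ∎

Fix $q$ with $1-\zeta<q<1/m$.

**Lemma 8.** There is an integer $K_0$ with the following property. Put $r_0=\lceil L\rceil+K_0$, and call $u$ *good* if $N_{r_0}^+(u)\ge(1-q)n$. For every $B$, with probability $1-O(n^{-B})$, at most $qn$ vertices are not good.

*Proof.* Choose a Lipschitz function $\phi:[0,1]\to[0,1]$ that equals $1$ on $[0,1-q]$ and has $\phi(\zeta)=0$. Put $\Xi=n^{-1}\sum_u\phi(N^+_{r_0}(u)/n)$. It suffices to bound $P(\Xi>q)$.

Lemma 7, with one source and $j$ targets, gives
$$E(1-N_{r_0}/n)^j=E(1-\psi(t_{r_0}W))^j+o(1).$$
By polynomial approximation, $E\Xi=E\phi(\psi(t_{r_0}W))+o(1)$. The main term tends to $1-\zeta$ as $K_0\to\infty$. So we can fix $K_0$ with $E\Xi\le q-c$.

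Deleting all arcs at a vertex $x$ changes $\Xi$ by at most $Cn^{-2}\sum_{a+b=r_0}N_a^-(x)N_b^+(x)$. By (2), this has $r$-th norm $O_r(L/n)$. The increments of the vertex exposure martingale therefore obey the same bound. Burkholder's inequality gives $\|\Xi-E\Xi\|_r=O_r(L/\sqrt n)$ for every $r\ge2$. Markov's inequality completes the proof. ∎

## 5. The influence of one arc

Fix an arc $e=(x,y)$. Let $G^0$ be $G$ with the pair $\{x,y\}$ emptied, and let $G^1=G^0+e$. Write $d^0,d^1$ for their distances, and $\Delta f=f(G^1)-f(G^0)$ for a statistic $f$. In this section, "present" refers to $G^1$.

Let $M_l$ count the pairs with $d^1<d^0$ and $d^1\le l$. Then $M_l\le\sum_{a+b=l-1}N_a^-(x)N_b^+(y)$, so
$$\|M_l\|_r\le C_r\,l\,m^l.\tag{15}$$

Consider two paths through $e$, with given lengths $l,l'=O(L)$ and given positions of $e$. The overlap component containing $e$ is determined by its extent on either side of $e$. So there are at most $s^2(CL^3)^{\kappa-1}$ patterns with parameters $s,\kappa$. For each pattern,
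$$(\text{number of labellings})\times p^{\,l+l'-s-1}\le m^{l+l'-s-1}n^{1-\kappa}.\tag{16}$$
This bounds the expected number of present pairs with that pattern. When $\kappa=1$, the bound is attained up to a factor $1+O(L^2/n)$.

### 5.1 A summable bound

Let $H(k)=F(k)-F(k-1)$.

**Proposition 9.** For $1\le k\le AL$,
$$\|\Delta H(k)\|_2\le C\,\frac Ln\,e^{-c|k-L|}.$$

*Proof.* We have $n(n-1)\Delta H(k)=B_k^+-B_k^-$. Here $B_k^+$ counts the pairs with $d^1=k<d^0$, and $B_k^-$ counts those with $d^1<d^0=k$. Both are at most $M_k$, so (15) settles the case $k\le r_0$. Let $k=r_0+j$ with $j\ge1$.

*The term $B_k^+$.* It is at most the number of geodesics of $G^1$ that have length $k$ and pass through $e$. Suppose that $\pi,\pi'$ are two such geodesics. After emptying the edges of $\pi\cup\pi'$, the remaining graph satisfies $\mathcal A_\pi\cap\mathcal A_{\pi'}$, where
$$\mathcal A_\pi=\{d(\pi_i,\pi_{i'})>r_0\text{ whenever }i'-i>r_0\}.$$
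The remaining graph is independent of the emptied pairs. Its law is that of $G$ conditioned on an event of probability $1-o(1)$. So each pattern contributes at most (16) times $2P(G\in\mathcal A_\pi\cap\mathcal A_{\pi'})$ to $E(B_k^+)^2$.

This probability depends only on the pattern. At the cost of another factor $2$, we may compute it with independent uniform labels on the vertices of $\pi\cup\pi'$. Condition on a graph $G$ satisfying the conclusion of Lemma 8. The event $\mathcal A_\pi$ implies one of the following $j+1$ events:

- none of $\pi_0,\dots,\pi_{j-1}$ is good;
- for a given $i<j$, the first good vertex is $\pi_i$, and none of $\pi_{i+r_0+1},\dots,\pi_k$ lies in its out-ball of radius $r_0$.

Each event imposes $j$ conditions on distinct labels, each of probability at most $q$ (given $\pi_i$, in the second case). So $\mathcal A_\pi$ has probability at most $(j+1)q^j$. Fixing the labels of $\pi$ fixes only $s+\kappa$ labels of $\pi'$. So $\mathcal A_{\pi'}$ then has probability at most $(j+1)q^{(j-s-\kappa)_+}$.

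Graphs violating Lemma 8 contribute $O(k^2m^{2k}n^{-B})$, which is negligible for large $B$. The other graphs contribute at most
$$Ck^2m^{2r_0}(j+1)^2(mq)^j\sum_{s,\kappa\ge1}s^2\Big(\frac{CL^3}{n}\Big)^{\kappa-1}m^{j-s}q^{(j-s-\kappa)_+}.$$
Because $mq<1$, we have $m^{j-s}q^{(j-s-\kappa)_+}\le m^\kappa\min(1,m^{j-s})$. The sum is therefore $O(j^3)$, and
$$\|B_k^+\|_2\le CnLe^{-cj}.\tag{17}$$

*The term $B_k^-$.* By symmetry, we may fix the endpoints and sum over the position of $e$. This gives
$$EB_k^-\le2\sum_{a+b=k-2}E\big[I_aN_b^-(2);\ d(1,2)=k\big].$$
Reveal the layers of the out-ball of radius $a$ around $1$. Then reveal the in-ball of radius $b$ around $2$ in the graph with the first ball removed, and call its size $N'$.

If $d(1,2)=k$, then $N'=N_b^-(2)$, and no arc leads from the outer layer of the first ball to the second ball. The latter event has conditional probability $(1-p)^{I_aN'}$. Since $z^2(1-p)^z\le Cn^2$ for $z\ge0$,
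$$E\big[(I_aN_b^-(2))^2;\ d(1,2)=k\big]\le Cn^2.$$
Theorem 3 and Lemma 4 give $P(d(1,2)=k)\le Ce^{-cj}+CL^2/n$. As $j\le AL$, the second term can be absorbed by decreasing $c$. Cauchy–Schwarz now yields $EB_k^-\le CnLe^{-cj}$.

Fix a small $\varepsilon>0$ and put $l=r_0+\lfloor\varepsilon j\rfloor$. Let $B'$ count the pairs with $d^1\le l$ and $d^0=k$. Then
$$B_k^-\le B'+\sum_{l<i<k}B_i^+,$$
and (17) bounds the sum. By Cauchy–Schwarz and (15),
$$E(B')^2\le(EB_k^-)^{1/2}\|M_l\|_3^{3/2}\le C(nL)^2e^{-cj/2}m^{3\varepsilon j/2}.$$
Taking $\varepsilon$ small completes the proof. ∎

### 5.2 The leading term

Let $\Pi_R$ be the number of directed paths of length $R$ in a graph.

**Proposition 10.** Let $R=R_n\to\infty$ with $R\le L$, and fix $K$. Uniformly for $|k-L|\le K$,
$$\Delta F(k)=L\,\mathsf D\Phi(t_k)\,\frac{\Delta\Pi_R}{nRm^R}+o_2(L/n).$$

*Proof.* For $a+b\le L+K$, let $m^{a+b}P_{a,b}$ be the number of present paths with $a$ arcs before $e$ and $b$ arcs after $e$. Let $m^{a+b}Q_{a,b}$ count those whose endpoints $u,v$ also satisfy $d^0(u,v)>k$. By (16), $\|Q_{a,b}\|_2\le\|P_{a,b}\|_2\le C$.

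*Step 1: second moments.* Put $\omega=(m/(m-1))^2$. We claim that, as $\min(a,b,a',b')\to\infty$,
$$\begin{aligned}EP_{a,b}P_{a',b'}&=\omega+o(1),\\ EQ_{a,b}P_{a',b'}&=\omega\,\Phi'(t_k)+o(1),\\ EQ_{a,b}Q_{a',b'}&=\omega\,\Phi'(t_k)^2+o(1),\end{aligned}\tag{18}$$
uniformly in the other parameters. This limit forces $n\to\infty$.

By (16), patterns with $\kappa\ge2$ contribute $O(L^3/n)$. If $\kappa=1$, the paths share $s_1$ arcs just before $e$ and $s_2$ arcs just after it. Such a pattern has normalised weight $(1+o(1))m^{-s_1-s_2}$. Summing gives the first line of (18).

For the other two lines, dominated convergence lets us fix $s_1,s_2$. Condition on a pair $\pi,\pi'$ with this pattern being present. Let $T$ be the undirected forest $(\pi\cup\pi')-e$. Let $G'$ be $G^0$ with the edges of $T$ emptied. The law of $G'$ is within $O(L/n)$ of that of $G$ in total variation.

Fix an integer $J$. Write $u_0=u,u_1,\dots$ for the vertices of $\pi$ from its start, and $v_0=v,v_1,\dots$ for its vertices from its end. The event $d^0(u,v)>k$ implies
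$$\mathcal E=\{d_{G'}(u_i,v_j)>k-i-j\text{ for all }0\le i,j\le J\}.$$

Conversely, suppose that $\mathcal E$ holds but $d^0(u,v)\le k$. A shortest path from $u$ to $v$ consists of edges of $T$ and *excursions*: paths in $G'$ that meet $T$ exactly at their endpoints. There is at least one excursion, since $u$ and $v$ lie in different components of $T$.

The probability that there exist $h\ge2$ edge-disjoint excursions of total length at most $k$ is at most
$$\sum_{h\ge2}(CL^3/n)^hm^k=o(1).$$
Suppose there is just one excursion. It starts at $T$-distance $i$ from $u$, ends at $T$-distance $j$ from $v$, and has length at most $k-i-j$. For given $i,j$ there are at most four choices of its endpoints. The event $\mathcal E$ forces $\max(i,j)>J$. So this case has probability at most
$$C\sum_{\max(i,j)>J}m^{k-i-j}/n=O(m^{-J}).$$

Thus $\mathcal E$ approximates $\{d^0(u,v)>k\}$ with error $O(m^{-J})+o(1)$. Define $\mathcal E'$ in the same way for $\pi'$. Once $\min(a,b,a',b')$ is large, the two events involve disjoint sets of marked vertices. Lemma 7 gives $P(\mathcal E)=\varphi_J+o(1)$ and $P(\mathcal E\cap\mathcal E')=\varphi_J^2+o(1)$, where
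$$\varphi_J=E\exp\Big(-t_k\sum_{i=0}^Jm^{-i}W_i\sum_{j=0}^Jm^{-j}W_j'\Big).$$

Differentiating (1) gives $\psi'(z)=(1-\psi(z))\psi'(z/m)$. Hence
$$E[We^{-zW}]=\psi'(z)=\prod_{i\ge0}Ee^{-zm^{-i}W}.$$
So $\sum_{i\ge0}m^{-i}W_i$ has the size-biased law of $W$. As $J\to\infty$, therefore,
$$\varphi_J\to E[WW'e^{-t_kWW'}]=\Phi'(t_k),$$
uniformly for bounded $t_k$. This proves (18).

*Step 2: summing over $a,b$.* Put $Y=P_{\lfloor L/3\rfloor,\lfloor L/3\rfloor}$. Expanding squares in (18) shows that, as $\min(a,b)\to\infty$,
$$P_{a,b}=Y+o_2(1),\qquad Q_{a,b}=\Phi'(t_k)Y+o_2(1).\tag{19}$$
For fixed $a$, the fourth moment of $P_{a,a}$ is bounded in $n$, because any union of paths through $e$ is connected. So (19) also shows that $Y^2$ is uniformly integrable.

Let $\tilde B=\sum_{a+b<k}m^{a+b}Q_{a,b}$. The weights satisfy
$$\sum_{a+b<k}m^{a+b}\sim\frac{km^k}{m-1}\sim\frac{nLt_k}{m},$$
and the terms with $\min(a,b)\le\sqrt L$ carry a vanishing fraction of the weight. Hence
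$$\frac{\tilde B}{nL}=\frac{\mathsf D\Phi(t_k)}{m}\,Y+o_2(1).\tag{20}$$
In the same way,
$$\frac{\Delta\Pi_R}{Rm^R}=\frac1{mR}\sum_{a+b=R-1}P_{a,b}=\frac Ym+o_2(1).\tag{21}$$

*Step 3: removing multiplicities.* The quantity $B=n(n-1)\Delta F(k)$ counts the pairs with $d^1\le k<d^0$. The sum $\tilde B$ counts each such pair once for every present path of length at most $k$ joining it. So $\tilde B-B$ is nonnegative. It is at most the number of pairs of distinct present paths through $e$ with common endpoints and lengths at most $k$.

Such a pair has $\kappa\ge2$. If $\kappa=2$, the overlap consists of an initial and a final segment. For given lengths and $s$, there are then at most $s(s+1)$ choices of the pattern and the position of $e$. By (16), these pairs contribute $O(m^{2k}/n)=O(n)$ in expectation. Pairs with $\kappa\ge3$ contribute $O(L^8)$.

Thus $(\tilde B-B)/(nL)\to0$ in probability. This variable is dominated by $\tilde B/(nL)$, whose square is uniformly integrable by (20). So it is $o_2(1)$. Combining this with (20) and (21) proves the proposition. ∎

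## 6. Proofs of Theorems 1 and 2

### The Gaussian variable

First fix $R$. Asymptotic normality of $\Pi_R$ is classical when $\gamma=1$ [10], and the following argument covers all $\gamma$.

Paths with no common edge are independent. Overlaps with $\kappa\ge2$ contribute $O(1)$ to $\operatorname{Var}\Pi_R$. A single common segment of $s\ge1$ edges can be positioned in $(R-s+1)^2$ ways. Traversing it in opposite directions costs an extra factor $\gamma^s$. Therefore
$$\frac{\operatorname{Var}\Pi_R}{nR^2m^{2R}}\ \longrightarrow\ \sigma_R^2:=\sum_{s=1}^R\Big(1-\frac{s-1}{R}\Big)^2\,\frac{1+\gamma^s}{m^s}.$$

A joint cumulant of $r$ path indicators vanishes unless the union of the paths is connected. A connected union with $h$ edges has at most $n^{h+1}$ labellings, and its cumulant is $O(p^h)$. So every cumulant of $\Pi_R$ is $O(n)$. It follows that
$$\xi_{n,R}=\frac{\Pi_R-E\Pi_R}{\sqrt n\,Rm^R}\ \Longrightarrow\ N(0,\sigma_R^2).$$

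As $R\to\infty$, we have $\sigma_R^2\to\sigma^2$. Choose $R_n\to\infty$ so slowly that $R_n\le L$ and that $\xi_n:=\xi_{n,R_n}$ satisfies $\xi_n\Rightarrow N(0,\sigma^2)$ and $E\xi_n^2\to\sigma^2$. In particular, $\xi_n^2$ is uniformly integrable.

### Proof of Theorem 2

Let $f$ be a linear combination of the $F(k)$ and $\Pi_R$. The effect on $f$ of adding both arcs to an empty pair $\{x,y\}$ is the sum of their separate effects. For $\Pi_R$, this holds because no path uses both arcs.

For distances it remains to check that at most one of the two arcs shortens a given $d^0(u,v)$. Otherwise both
$$d^0(u,x)+1+d^0(y,v)<d^0(u,v)\quad\text{and}\quad d^0(u,y)+1+d^0(x,v)<d^0(u,v)$$
would hold. Adding them contradicts the triangle inequalities through $x$ and through $y$.

The Efron–Stein inequality [6] bounds $\operatorname{Var}f$ by the sum, over all pairs, of the mean square change caused by emptying that pair. The state of $\{x,y\}$ is independent of $G^0$. By symmetry, therefore,
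$$\operatorname{Var}f\le2mn\,\|\Delta f\|_2^2.\tag{22}$$

Apply this to $\mathcal R(k)-\mathcal R(k-1)$. By Proposition 9, Lemma 4 and (21), its standard deviation is at most $Ce^{-c|k-L|}L/\sqrt n$ for $k\le AL$. By Proposition 10, the standard deviation is $o(L/\sqrt n)$ on every bounded window $|k-L|\le K$. So the weighted sum of the standard deviations over $k\le AL$ is $o(L/\sqrt n)$.

By Theorem 3, the means are $O(L^2/n)$. Their weighted sum over $k\le AL$ is $O(L^{r+3}/n)$.

Finally, $H(k)=0$ for $k\ge n$. Lemmas 4 and 5 then show that the terms with $k>AL$ contribute $O(1/n)$, provided that $A$ is large in terms of $r$. ∎

### Proof of Theorem 1

Put $T_0=\sum_{k\ge1}H(k)$ and $T_1=\sum_{k\ge1}(k-L)H(k)$. Then $\bar D=L+T_1/T_0$ whenever $T_0>0$.

Apply Theorem 2 with $r=1$, and sum the coefficient of $\xi_n$ by parts. Extending the deterministic sums to $k\le0$ costs $O(L/n)$. We obtain
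$$T_0=\zeta^2+o_2\Big(\frac L{\sqrt n}\Big),\qquad T_1=\zeta^2\Big(\alpha(L)-\beta(L)\frac{L}{\sqrt n}\,\xi_n\Big)+o_2\Big(\frac L{\sqrt n}\Big).$$

By Lemma 8, $T_0\ge(1-q)^2/2$ outside an event of probability $O(n^{-10})$. This event is negligible, since $0\le\bar D\le n$. Dividing $T_1$ by $T_0$ and using the uniform integrability of $\xi_n^2$ gives
$$\bar D=L+\alpha(L)-\beta(L)\frac{L}{\sqrt n}\,\xi_n+o_2\Big(\frac L{\sqrt n}\Big).$$
Since $\beta$ is bounded away from zero, this proves the limit law and the convergence of the first two moments. ∎
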